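\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\cto}{\rightsquigarrow}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\title[Comparability by level expansion]{Comparability in the graph monoid by level expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an arbitrary directed graph and $\Gamma=\langle x\rangle$ an infinite cyclic group. An element $a$ of the graph $\Gamma$-monoid $M_E^\Gamma$ is comparable if $a\geq x^na$ for some $n>0$. Hazrat and Va\v s characterized such elements in terms of stationary elements and in terms of paths of $E$. We give a short proof of their theorem directly from the defining relations. Expanding an element one degree at a time produces the stationary element explicitly, and a single induction translates the relations into paths.

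The condition on paths needs a correction. In its original form it is necessary for comparability, but it is not sufficient, even for the Toeplitz graph. We prove the theorem with the missing requirement supplied, and we prove all the valid implications of the original statement. The characterizations of periodic and aperiodic elements follow by the same method.
\end{abstract}

\maketitle

\section{Introduction}

The finitely generated projective modules over the Leavitt path algebra of a graph $E$ are described by a monoid which can be written down from $E$ alone (see \cite{AMP} for row-finite and \cite{AG} for arbitrary graphs). The graded projective modules are described by a finer object, the graph $\Gamma$-monoid $M_E^\Gamma$, where $\Gamma=\langle x\rangle$ is infinite cyclic (see \cite{AHLS}). In this monoid, also known as the talented monoid, a vertex $v$ emitting a finite and nonzero number of edges satisfies
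\[[v]=\sum_{e\in\so^{-1}(v)}x[\ra(e)],\]
so the powers of $x$ record how far one has traveled in the graph. The Grothendieck group of $M_E^\Gamma$ is the invariant in the Graded Classification Conjecture of \cite{H}, which motivates the study of how $M_E^\Gamma$ reflects the features of $E$.

Cycles are detected by comparing an element with its shifts. If $v$ emits a loop and nothing else, then $[v]=x[v]$. In the Toeplitz graph
\[\xymatrix{{\bullet}^{v}\ar@(lu,ld)_e\ar[r]^f&{\bullet}^{w}}\]
we have $[v]=x[v]+x[w]>x[v]$, while $[w]$ is neither above nor below any $x^n[w]$ with $n>0$. These three kinds of elements are called periodic, aperiodic and incomparable, and those of the first two kinds are called comparable. Hazrat and Li \cite{HL} determined when each kind occurs for a row-finite graph. Hazrat and Va\v s \cite{HV} then characterized the individual elements of each kind for an arbitrary graph. This classification of elements is used, for instance, in the study of composition series in \cite{V}.

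The central result of \cite{HV} is Theorem 4.19.\footnote{Our references and comments concern the arXiv text of \cite{HV}, with the introduction counted as Section 1. Some papers cite it with section numbers smaller by one.} Write $a\to b$ if $b$ is obtained from $a$ by applying the defining relations from left to right, and call $b\neq0$ stationary if $b\to x^nb+d$ for some $n>0$ and some $d$. The theorem asserts the equivalence of three conditions: $a$ is nonzero and comparable; $a\to b$ for a stationary $b$; and certain families of paths exist in $E$. The proof in \cite{HV}, the only one we know of, has three parts. The first consists of the Refinement and Confluence Lemmas, the latter reduced to finite graphs by direct limits, and an induction which reorders applications of the relations. The second is a description of $\to$ by paths, obtained by a long case analysis. The third is a study of the supports of stationary elements.

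We replace the first part by a formula. Let $\pi_N(a)$ be the result of expanding the terms of $a$ in order of increasing degree, stopping at degree $N$, and using the same finite set of edges at every visit to an infinite emitter. The map $\pi_N$ is additive and $\pi_{N+n}(x^na)=x^n\pi_N(a)$. Moreover, $\pi_N$ turns a given equality in $M_E^\Gamma$ into an equality in the free monoid once $N$ and the sets of edges are large enough. So, if $[a]=x^n[a]+[d]$, then
\[a\;\to\;\pi_N(a)\;\to\;\pi_{N+n}(a)\;=\;x^n\pi_N(a)+\pi_{N+n}(d),\]
and $\pi_N(a)$ is the stationary element we are after. The second part is replaced by the observation that a defining relation cuts a set of paths into disjoint pieces. The third reduces to the fact that a map of a finite set to itself has a periodic point in every forward orbit.

One implication of \cite[Theorem 4.19]{HV} is false as stated. Its third condition does not prevent the paths from overlapping, and the element $v+xw$ of the Toeplitz graph satisfies it without being comparable (Example \ref{counterexample}). Theorem \ref{comparable} has the first two conditions unchanged and the third corrected. Proposition \ref{original} shows that the original third condition is still necessary, so no valid implication is lost. The table below lists the counterparts of the results of \cite{HV}.

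\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Subject}&{\bf In \cite{HV}}&{\bf Here}\\ \hline\hline
The relation $\to$ and paths&Proposition 3.2&Proposition \ref{connecting} (corrected)\\ \hline
Reaching a stationary element&Lemma 4.6&Lemma \ref{key}\\ \hline
Stationary elements&Lemma 4.9, Proposition 4.17&Proposition \ref{stationary} (corrected)\\ \hline
Comparable elements&Theorem 4.19&Theorem \ref{comparable} (corrected)\\ \hline
$a<x^na$ is impossible&Proposition 4.4&Proposition \ref{order}\\ \hline
Periodic and aperiodic elements&Theorems 5.1 and 5.4&Theorems \ref{periodic} and \ref{aperiodic}\\ \hline
\end{tabular}
\end{center}

The tools have precedents. Moving all terms to a common degree, counting the terms, and extracting a permutation from a periodic element are ideas of \cite[Lemma 4.1 and Proposition 4.2]{HL}; the first two also appear in \cite[Proposition 4.4]{HV}. In those proofs, sinks and infinite emitters are excluded first and confluence is invoked. The maps $\pi_N$ are an elementary form of the direct limit descriptions of the graded Grothendieck group (see \cite{H2} and \cite[Section 5]{AC}), and keeping finitely many edges at an infinite emitter parallels the passage to finite subgraphs in \cite{AG}. The sets of paths we use are the standard cylinder sets (see \cite{W}); their relation to graph monoids appears in \cite{RS}. The notions of connecting generators, stationary elements and stationary-partitions are from \cite{HV}. What we add is the use of $\pi_N$ on all generators at once to construct the stationary element, and the correction. No result of these papers is used in our proofs.

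Section \ref{section_prerequisites} fixes the notation, Section \ref{section_connectivity} describes $\to$ by paths, and Section \ref{section_comparable} contains the main theorem. The remaining types of elements are treated in Section \ref{section_other}.

\section{Prerequisites and notation}\label{section_prerequisites}

\subsection{Graphs}
Throughout, $E$ is a directed graph of any cardinality, with source map $\so$ and range map $\ra$. A vertex $v$ is a {\em sink}, {\em regular}, or an {\em infinite emitter} according as $\so^{-1}(v)$ is empty, finite and nonempty, or infinite. The length of a path $p$ is $|p|$, and the vertices are the {\em trivial} paths. A {\em cycle} is a closed nontrivial path whose edges have distinct sources. It {\em has an exit} if one of its vertices emits more than one edge. An infinite path {\em ends in} a cycle $c$ if it has the form $pcc\ldots$.

\subsection{The graph \texorpdfstring{$\Gamma$}{Gamma}-monoid}
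The {\em generators} are the vertices of $E$ and the {\em improper vertices} $q^v_Z$, where $v$ is an infinite emitter and $Z\subseteq\so^{-1}(v)$ is finite and nonempty. Let $F_E^\Gamma$ be the free commutative monoid on the {\em monomials} $x^mg$, where $g$ is a generator and $m\in\Zset$ is the {\em degree}. The group $\Gamma$ acts by $x\cdot x^mg=x^{m+1}g$. Each $a\in F_E^\Gamma$ has a {\em normal representation} $a=\sum_{i=1}^kx^{m_i}g_i$, with repetitions allowed. We put $\|a\|=k$ and $\supp(a)=\{g_1,\ldots,g_k\}$.

To write the defining relations as one rule, set $q^v_\emptyset=v$ for every vertex $v$, so that every generator has the form $q^v_Z$. Also set $q^v_{\so^{-1}(v)}=0$ if $v$ is regular. Call a finite set $W\subseteq\so^{-1}(v)$ {\em allowed at $v$} if $v$ is an infinite emitter or $W=\so^{-1}(v)$. For a generator $q^v_Z$ and an allowed $W\supseteq Z$, a {\em step} replaces one monomial of an element as follows:
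\begin{equation}\label{step}
x^mq^v_Z\;\longmapsto\;x^mq^v_W+\sum_{e\in W-Z}x^{m+1}\ra(e).
\end{equation}
If $W=Z$, nothing changes. Otherwise, this is the axiom (A1) of \cite{HV} if $v$ is regular, and (A2) or (A3) if $v$ is an infinite emitter.

We write $a\to b$ if finitely many steps, possibly none, lead from $a$ to $b$, and $\sim$ for the equivalence relation generated by $\to$. Both relations respect addition and the action of $\Gamma$, and $M_E^\Gamma=F_E^\Gamma/\!\sim$. Note that $a\to b$ implies $\|a\|\leq\|b\|$, and that $a=0$ if and only if $b=0$ in this case. Repeated substitution shows that, for $k>0$,
\begin{equation}\label{iterate}
a\to x^na+d\quad\text{implies}\quad a\to x^{kn}a+(d+x^nd+\ldots+x^{(k-1)n}d),
\end{equation}
and the same holds with $\sim$ in place of $\to$.

\subsection{Types of elements}
Write $a\succsim b$ if $a\sim b+d$ for some $d$, and $a\succ b$ if, in addition, $a\nsim b$. An element $a$ is {\em comparable}, {\em periodic}, or {\em aperiodic} if, respectively, $a\succsim x^na$, $a\sim x^na$, or $a\succ x^na$ for some $n>0$. It is {\em incomparable} if neither $a\succsim x^na$ nor $x^na\succsim a$ holds for any $n>0$. These properties depend only on the class $[a]\in M_E^\Gamma$. An element $b\neq0$ is {\em stationary} if $b\to x^nb+d$ for some $n>0$ and some $d\in F_E^\Gamma$.

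\section{Connectivity}\label{section_connectivity}

A {\em boundary path} is an infinite path or a finite path whose range is not regular. Every finite path extends to a boundary path. For a generator $g=q^v_Z$, say that a path {\em starts at $g$} if it has source $v$ and does not begin with an edge of $Z$. Let $C(g)$ be the set of boundary paths which start at $g$. It is nonempty, and it contains the trivial path $v$ exactly when $v$ is not regular. For a path $p$ with range $v$, let $pC(g)=\{p\xi\mid\xi\in C(g)\}$. With $C(0)=\emptyset$, sorting paths by their first edge gives the following companion of \eqref{step}:
\begin{equation}\label{cut}
C(q^v_Z)=C(q^v_W)\sqcup\bigsqcup_{e\in W-Z}eC(\ra(e)).
\end{equation}

For generators $g=q^v_Z$ and $h=q^w_Y$, we say that $g$ {\em connects to $h$ by $p$}, and write $g\cto^ph$, if $p$ is a path from $v$ to $w$ and $pC(h)\subseteq C(g)$. This means that either $p$ is nontrivial and its first edge is not in $Z$, or $p$ is trivial and $Z\subseteq Y$, in agreement with \cite[Definition 3.1]{HV}. Clearly, $g\cto^ph\cto^{p'}h'$ implies $g\cto^{pp'}h'$. A generator $g$ is {\em on a cycle} if $g\cto^pg$ for some nontrivial $p$. A shortest such $p$ is a cycle.

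\begin{definition}
Let $a=\sum_{i=1}^kx^{m_i}g_i$ and $b=\sum_{j=1}^lx^{t_j}h_j$ be normal representations. A {\em connection from $a$ to $b$} consists of a partition of $\{1,\ldots,l\}$ into possibly empty sets $I_1,\ldots,I_k$ and of paths $p_1,\ldots,p_l$ such that
\[g_i\cto^{p_j}h_j\quad\text{and}\quad m_i+|p_j|=t_j\quad\text{for all }j\in I_i.\]
The connection is {\em disjoint} if, for each $i$, the sets $p_jC(h_j)$, $j\in I_i$, are pairwise disjoint. It is a {\em tiling} if, for each $i$, these sets partition $C(g_i)$.
\end{definition}

Disjointness can be read from the finite paths: the sets $pC(h)$ and $p'C(h')$ with $|p|\leq|p'|$ meet exactly when $p'=pu$ for a path $u$ starting at $h$. For a row-finite graph, it says that no $p_j$ is a prefix of $p_{j'}$ for distinct $j,j'\in I_i$.

\begin{proposition}\label{connecting}
Let $a,b\in F_E^\Gamma$.
\begin{enumerate}[\upshape(1)]
\item There is a tiling from $a$ to $b$ if and only if $a\to b$.
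\item There is a disjoint connection from $a$ to $b$ if and only if $a\to b+d$ for some $d\in F_E^\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Trivial paths form a tiling from $a$ to $a$. Given a tiling from $a$ to some element, apply a step to a monomial $x^{t_j}h_j$ of that element and cut $p_jC(h_j)$ according to \eqref{cut}. The result is again a tiling, whose new paths are the paths $p_je$ for $e\in W-Z$. Hence $a\to b$ yields a tiling. If $a\to b+d$, discarding the paths which belong to $d$ leaves a disjoint connection from $a$ to $b$.

For the converses, we can treat each monomial of $a$ separately, so it suffices to prove the following claim.

\smallskip
{\em Let $g=q^v_Z$, and let $g\cto^{p_j}h_j$ for $j$ in a finite set $J$, with the sets $p_jC(h_j)$ pairwise disjoint. Then $g\to\sum_{j\in J}x^{|p_j|}h_j+d$ for some $d$, with $d=0$ if these sets cover $C(g)$.}
\smallskip

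If $J=\emptyset$, take $d=g$. If $v$ is regular and some $p_j$ is trivial, then $h_j=g$, so $J=\{j\}$ by disjointness, and we take $d=0$. Otherwise, we use induction on $\sum_j|p_j|$, and we choose an allowed set $W\supseteq Z$ as follows.
\begin{enumerate}[(a)]
\item If some $p_j$ is trivial, define $W$ by $h_j=q^v_W$. Since $v$ is not regular, $v\in C(h_j)$, so no other path of the family is trivial. By disjointness, all the others begin with an edge of $W$.
\item If no $p_j$ is trivial, let $W$ be any allowed set containing $Z$ and the first edges of all the $p_j$.
\end{enumerate}
In both cases, every nontrivial $p_j$ begins with an edge of $W-Z$. For $e\in W-Z$, let $J_e$ be the set of $j$ such that $p_j$ begins with $e$. Deleting $e$ from these paths gives a disjoint family in $C(\ra(e))$ which is empty or has smaller total length. So $\ra(e)\to\sum_{j\in J_e}x^{|p_j|-1}h_j+d_e$ for some $d_e$. Therefore
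\[g\;\to\;q^v_W+\sum_{e\in W-Z}x\ra(e)\;\to\;\sum_{j\in J}x^{|p_j|}h_j+d,\]
where $d=\sum_exd_e$ in case (a) and $d=q^v_W+\sum_exd_e$ in case (b).

Suppose that the family covers $C(g)$. By \eqref{cut}, the family indexed by $J_e$ covers $C(\ra(e))$, so we can take every $d_e=0$. In case (b), the trivial path $v$ is not covered, so $v$ is regular and $q^v_W=0$. Thus $d=0$.
\end{proof}

\section{Characterization of comparable elements}\label{section_comparable}

\subsection{Level expansion}
Choose an allowed set $S_v$ at each vertex $v$, and let $S=(S_v)$. There is a choice to make only at the infinite emitters. For $m\in\Zset$, let $\sigma_m$ be the additive map $F_E^\Gamma\to F_E^\Gamma$ which fixes all monomials of degree other than $m$ and applies a step to each monomial of degree $m$ by
\[\sigma_m(x^mq^v_Z)=x^mq^v_{Z\cup S_v}+\sum_{e\in S_v-Z}x^{m+1}\ra(e).\]
For $N\in\Zset$, let
\[\pi_N(a)=\sigma_{N-1}\sigma_{N-2}\cdots\sigma_k(a),\]
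where $k<N$ is any integer not exceeding the degree of any monomial of $a$. The result does not depend on $k$.

\begin{lemma}\label{levels}
Let $a,b\in F_E^\Gamma$.
\begin{enumerate}[\upshape(1)]
\item The map $\pi_N$ is additive, and $\pi_{N+n}(x^na)=x^n\pi_N(a)$ for all $n\in\Zset$.
\item $a\to\pi_N(a)\to\pi_{N+n}(a)$ for all $n\geq0$.
\item If $a\sim b$, then $S$ can be chosen so that $\pi_N(a)=\pi_N(b)$ for all large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds since $\sigma_m$ is additive and $\sigma_{m+n}(x^nc)=x^n\sigma_m(c)$ for all $c$. Part (2) holds since $c\to\sigma_m(c)$ for all $c$.

For (3), fix a finite chain of steps and reversed steps from $a$ to $b$. Choose each $S_v$ to contain all the sets $W$ used at $v$ in this chain, and let $N$ exceed the degrees of all the monomials replaced. By additivity, it is enough to show that $\pi_N$ agrees on the two sides of \eqref{step} when $W\subseteq S_v$ and $m<N$. The maps $\sigma_k$ with $k<m$ fix both sides, and $\sigma_m$ sends both to
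\[x^mq^v_{S_v}+\sum_{e\in S_v-Z}x^{m+1}\ra(e),\]
because $S_v-Z$ is the disjoint union of $S_v-W$ and $W-Z$.
\end{proof}

\subsection{Stationary elements}

\begin{lemma}\label{key}
Let $a\sim x^na+d$ with $n>0$. For a suitable $S$ and all large $N$, the element $b=\pi_N(a)$ satisfies
\[a\;\to\;b\;\to\;\pi_{N+n}(a)=x^nb+\pi_{N+n}(d).\]
\end{lemma}
\begin{proof}
The arrows are part (2) of Lemma \ref{levels}. By parts (3) and (1), we have $\pi_{N+n}(a)=\pi_{N+n}(x^na+d)=x^n\pi_N(a)+\pi_{N+n}(d)$.
\end{proof}

We recall two notions of \cite{HV} in the present language. A finite nonempty set $V$ of generators is {\em stationary} if, for every $h\in V$, some $g\in V$ is on a cycle and connects to $h$. A {\em stationary-partition} of $b$ is a connection from $b$ to $x^nb$, for some $n>0$, all of whose paths are nontrivial.

\begin{proposition}\label{stationary}
A nonzero $b\in F_E^\Gamma$ is stationary if and only if it has a disjoint stationary-partition. In this case, $\supp(b)$ is a stationary set.
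\end{proposition}
\begin{proof}
If $b$ has a disjoint stationary-partition, it is stationary by Proposition \ref{connecting}(2). Conversely, let $b=\sum_{i=1}^kx^{m_i}g_i$ and $b\to x^nb+d$. By \eqref{iterate}, we can assume that $n>m_i-m_j$ for all $i,j$. Proposition \ref{connecting}(2) gives a disjoint connection from $b$ to $x^nb$, and its paths have lengths $n+m_j-m_i>0$.

For this connection, put $\phi(j)=i$ if $j\in I_i$. Then $g_{\phi(j)}$ connects to $g_j$ by a nontrivial path. Since $\phi$ maps a finite set to itself, for each $j$ there are $s<t$ with $\phi^s(j)=\phi^t(j)$. The generator $g_{\phi^s(j)}$ is then on a cycle and connects to $g_j$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{comparable}
For any graph $E$ and any $a\in F_E^\Gamma$, the conditions below are equivalent.
\begin{enumerate}[\upshape(1)]
\item $a$ is nonzero and comparable.
\item $a\to b$ for some stationary element $b$.
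\item There is a tiling from $a$ to an element $b$ which has a stationary support and a disjoint stationary-partition.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{key} gives (1) $\Rightarrow$ (2). If $a\to b\to x^nb+d$ with $b\neq0$ and $n>0$, then $a\neq0$ and $a\sim x^nb+d\sim x^na+d$, so (2) $\Rightarrow$ (1). Propositions \ref{connecting}(1) and \ref{stationary} give (2) $\Leftrightarrow$ (3).
\end{proof}

\subsection{The original third condition}
The third condition of \cite[Theorem 4.19]{HV}, which we denote by $(3')$, differs from (3) in two places. The stationary-partition of $b$ need not be disjoint. Also, instead of a tiling, one asks for a connection from $a$ to $b$ with nonempty sets $I_i$ and with the following properties, taken from \cite[Proposition 3.2]{HV}. For each $i$ and each vertex $v$, let $P$ be the set of those edges emitted by $v$ which occur on the paths $p_j$, $j\in I_i$.
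\begin{enumerate}[(i)]
\item If $v$ is regular and $P\neq\emptyset$, then $P=\so^{-1}(v)$.
\item If $v$ is an infinite emitter and $P\neq\emptyset$, then $h_j=q^v_Z$ for some $j\in I_i$ and some $Z\supseteq P$.
\item If $j\in I_i$ and $h_j$ is an improper vertex $q^v_Z$, then $P\subseteq Z$.
\end{enumerate}

\begin{proposition}\label{original}
Every nonzero comparable element satisfies $(3')$.
\end{proposition}
\begin{proof}
Take $b=\pi_N(a)$ from Lemma \ref{key}, with $N$ larger than all the degrees in $a$. By Proposition \ref{stationary}, $b$ has a stationary support and a stationary-partition. Consider the tiling from $a$ to $b$ built from the steps defining $\pi_N$, as in the proof of Proposition \ref{connecting}. Its sets $I_i$ are nonempty since $C(g_i)\neq\emptyset$.

Only edges of $S_v$ are ever appended at $v$, so $P\subseteq S_v$. Every improper monomial of $b$ has degree less than $N$, so its generator has the form $q^v_{Z\cup S_v}$. This gives (iii). If $P\neq\emptyset$, a step was made at $v$ while expanding $x^{m_i}g_i$. For a regular $v$, that step appended every edge of $\so^{-1}(v)$. For an infinite emitter $v$, it left a monomial $x^mq^v_{Z\cup S_v}$ which no later step changes. This gives (i) and (ii).
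\end{proof}

The converse fails, so the correction cannot be avoided.

\begin{example}\label{counterexample}
Let $E$ be the Toeplitz graph from the introduction and $a=v+xw$. The set $\supp(a)=\{v,w\}$ is stationary. The paths $e$ and $ef$, both assigned to the monomial $v$, form a connection from $a$ to $xa=xv+x^2w$, so $a$ has a stationary-partition. The trivial paths form a connection from $a$ to $a$ for which every set $P$ is empty. Hence $(3')$ holds with $b=a$. On the other hand, for $N\geq2$,
\[\pi_N(a)=x^Nv+2xw+x^2w+\ldots+x^Nw.\]
For any $n>0$, the monomial $x^{n+1}w$ occurs twice in $x^n\pi_N(a)$ and once in $\pi_{N+n}(a)$. By Lemma \ref{key}, $a$ is not comparable. The reason is that $efC(w)\subseteq eC(v)$: the stationary-partition uses the same part of $v$ twice.

That $a$ is not stationary is already noted in \cite[Example 4.8(2)]{HV}, so $a$ is also a counterexample to \cite[Proposition 4.17]{HV}. The same omission affects \cite[Proposition 3.2]{HV}. The paths $v,e,f$ form a connection from $v$ to $v+xv+xw$ satisfying (i)--(iii), but $v\to v+xv+xw$ is false, since expanding $v$ removes the only monomial of degree zero.
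\end{example}

\section{Periodic, aperiodic and incomparable elements}\label{section_other}

The results of this section were stated in \cite{HV} and need no correction. The first shows that the incomparable elements are exactly those which are not comparable, so Theorem \ref{comparable} characterizes them too.

\begin{proposition}\label{order}
If $x^na\sim a+d$ and $n\geq0$, then $d=0$. In particular, $x^na\succ a$ never holds for $n\geq0$.
\end{proposition}
\begin{proof}
By Lemma \ref{levels}, $x^n\pi_N(a)=\pi_{N+n}(a)+\pi_{N+n}(d)$ for suitable $S$ and $N$. Steps never decrease the number of monomials, so
\[\|\pi_N(a)\|=\|\pi_{N+n}(a)\|+\|\pi_{N+n}(d)\|\geq\|\pi_N(a)\|+\|d\|.\qedhere\]
\end{proof}

\begin{theorem}\label{periodic}
For a nonzero $a\in F_E^\Gamma$, the conditions below are equivalent.
\begin{enumerate}[\upshape(1)]
\item $a$ is periodic.
\item $a\to b$, by steps at regular vertices only, for some $b$ whose support consists of vertices on cycles without exits.
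\item There are finitely many cycles without exits such that each finite path starting at a generator in $\supp(a)$ extends to a path which has only regular vertices and has its range on one of these cycles. Each infinite path starting at a generator in $\supp(a)$ ends in a cycle without exits.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). Lemma \ref{key} with $d=0$ gives $a\to b\to x^nb$. Write $b=\sum_{i=1}^kx^{m_i}g_i$ and use \eqref{iterate} to assume that $n>m_i-m_j$ for all $i,j$. As $\|b\|=\|x^nb\|$, every step of $b\to x^nb$ which changes anything is made at a vertex emitting exactly one edge. So the monomials of $b$ move bijectively onto those of $x^nb$ along nontrivial paths, each edge of which is the only edge its source emits. This bijection permutes $\{1,\ldots,k\}$, and following the orbit of $i$ shows that $g_i$ is a vertex on a cycle without exits. A nontrivial step at an infinite emitter leaves an improper vertex, and no step lowers the number of improper monomials. Since $b$ has none, no such step occurs in $a\to b$.

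(2) $\Rightarrow$ (1). If $n$ is a common multiple of the lengths of the cycles, then $b\to x^nb$, so $a\sim x^na$.

(2) $\Rightarrow$ (3). In the tiling built from the steps of $a\to b$, all vertices of the paths $p_j$ are regular, and each $C(h_j)$ consists of the one infinite path around the cycle through $h_j$. So, for $g\in\supp(a)$, the set $C(g)$ consists of finitely many infinite paths, each having only regular vertices and ending in a cycle without exits. Every path starting at $g$ is a member of $C(g)$ or a prefix of one.

(3) $\Rightarrow$ (2). The generators in $\supp(a)$, and all vertices reachable from them, are regular vertices. The paths from one of these generators which meet no cycle without exits form a finitely branching tree with no infinite branch. By K\"onig's Lemma, their lengths are bounded. For large $N$, each monomial of $\pi_N(a)$ is $x^N\ra(p)$ for a path $p$ from $\supp(a)$ longer than this bound. Such a path enters a cycle without exits and stays there, so we can take $b=\pi_N(a)$.
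\end{proof}

A {\em core cycle} of a stationary element $b$ is a cycle $c$ such that $g\cto^cg$ for some $g\in\supp(b)$.

\begin{theorem}\label{aperiodic}
For $a\in F_E^\Gamma$, the conditions below are equivalent.
\begin{enumerate}[\upshape(1)]
\item $a$ is aperiodic.
\item $a$ is comparable but not periodic.
\item $a\to b$ for a stationary element $b$ which has a core cycle with an exit.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (2) $\Rightarrow$ (1) holds by definition. If (1) holds, then $a\sim x^na+d$ with $n>0$ and $d\neq0$. If also $a\sim x^ma$ with $m>0$, then \eqref{iterate} gives $a\sim x^{mn}a+d'\sim a+d'$ with $d'\neq0$, contrary to Proposition \ref{order}. So (1) $\Rightarrow$ (2).

Since $0$ is periodic, (2) $\Leftrightarrow$ (3) follows from Theorem \ref{comparable} once we show that a stationary $b$ is periodic exactly when no core cycle of $b$ has an exit. If $b$ is periodic and $c$ is a core cycle, Theorem \ref{periodic}(3) applied to $cc\ldots$ shows that $c$ has no exit. Conversely, suppose that no core cycle has an exit. By Proposition \ref{stationary}, every generator in $\supp(b)$ is reached from a core cycle, so it is a vertex of that cycle. Hence $b$ is periodic by Theorem \ref{periodic}.
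\end{proof}

\end{document}
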